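\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}
\setlist[enumerate]{leftmargin=9mm,label=\rm(\arabic*)}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\k}{\mathrm{k}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
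\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autz}{Aut^{\circ}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\title[Relatively maximal $\P^1$-bundles in odd characteristic]{A short proof of the classification of relatively maximal $\P^1$-bundles in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of characteristic $p\geq3$, Blanc and Terpereau determined the $\P^1$-bundles over smooth projective rational surfaces whose neutral automorphism group is relatively maximal, and showed that every $\P^1$-bundle maps equivariantly to one of them. We give a short proof of their theorem. Over a Hirzebruch surface, we write extension classes as polynomials in one variable and argue by induction on the degree. Over the plane, stability reduces the problem to homogeneous bundles and to one congruence in a discrete valuation ring. The same argument gives the equivariant maps between these bundles and decides which are stiff or superstiff.
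\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aim and scope}
The ground field $\k$ is algebraically closed, of characteristic $p\geq3$. By a \emph{bundle} we mean a Zariski locally trivial $\P^1$-bundle $X\to S$ over a smooth projective rational surface.

Most families in Umemura's classification of the maximal connected algebraic subgroups of the complex Cremona group of rank three act on such bundles; see \cite{Ume88}. This led Blanc, Fanelli and Terpereau \cite{BFT} to determine, in characteristic zero, the bundles whose group $\Autz(X)$ cannot be enlarged by passing to another bundle. Blanc and Terpereau \cite{BT} recently solved the same problem for $p\geq3$. Their proof builds on \cite{BFT} and on explicit computations with transition functions.

The aim of this article is to prove their classification directly, from standard facts on vector bundles and algebraic groups. No result of \cite{BT} or \cite{BFT} is used in the proofs.

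\subsection{Main results}
We follow the terminology of \cite[\S1.2]{BT}, to which we add the word \emph{enlargement}.

\begin{definition}
A birational map $\varphi\colon X\rat X'$ between bundles is \emph{square} if it covers a birational map $\eta\colon S\rat S'$ of the bases. It is a \emph{square isomorphism} if $\varphi$ and $\eta$ are isomorphisms. An \emph{equivariant map} is a square birational map such that
\[\varphi\Autz(X)\varphi^{-1}\subseteq\Autz(X'),\]
and an \emph{enlargement} is an equivariant map for which the inclusion is strict.

The group $\Autz(X)$ is \emph{relatively maximal} if $X$ has no enlargement. In that case, $X$ is \emph{stiff} if the target of every equivariant map from $X$ is square-isomorphic to $X$, and \emph{superstiff} if every such map is a square isomorphism.
\end{definition}

In the statements below, $\nu_p$ is the $p$-adic valuation, $F$ is the Frobenius morphism, and $\theta_r$ is the \v Cech class of $(z_0z_1)^{-r}$ in $H^1(\P^1,\O(-2r))$. We write $f$ for a fiber of the Hirzebruch surface $\F_a$, and $s_{a},s_{-a}$ for disjoint sections of self-intersection $a,-a$.

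\begin{theoremA}[{\cite[\S1.2]{BT}; see Section~\ref{sec:proofA} for the proof}]\label{thA}
Every bundle admits an equivariant map to a bundle whose neutral automorphism group is relatively maximal. Up to square isomorphism, the bundles with the latter property are exactly the following.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{a} The decomposable bundles $\cF_a^{b,c}=\P(\O(bs_a-cf)\oplus\O)\to\F_a$, with $a,b\geq0$, $a\neq1$, and $c\leq0$ if $b=0$, such that $a=0$, or $b=c=0$, or $-a<c<ab$.
\item\label{b} The decomposable bundles $\cP_b=\P(\O(b)\oplus\O)\to\P^2$, with $b\geq0$.
\item\label{c} The Umemura bundles $\cU^{b,c}_{a,\xi}\to\F_a$ \textup{(Definition~\ref{def:Ume})}, where
\[\xi=\sum_{i\in I}\lambda_i\,\theta_{p^{s_i}}\,y^{b-i},\qquad ai+2p^{s_i}=c,\qquad\lambda_i\in\k^*,\]
such that, with $i_0=\min I$, $m=b-i_0$ and $r=p^{s_{i_0}}$, we have $m>0$ and
\[r\mid m,\ m\geq2r\quad\text{if }a=1,\qquad\qquad ap^{\nu_p(m)}\geq r\quad\text{if }a\geq2.\]
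\item\label{d} The Schwarzenberger bundles $\cS^{b,c}\to\P^2$ \textup{(Definition~\ref{def:Sch})} such that $(b+c)/2$ is not of the form $p^e$ or $2p^e$ with $e\geq0$.
\item\label{e} The bundles $\cL^s=\P((F^s)^*T_{\P^2})\to\P^2$, with $s\geq0$.
\item\label{f} The bundles $\cV_\xi\to\P^2$ \textup{(Definition~\ref{def:V})} obtained by contracting the bundles $\cU_{1,\xi}^{m,2r}$ of \ref{c}.
\end{enumerate}
\end{theoremA}

Remarks~\ref{rk:Ume} and~\ref{rk:Sch} check that our definitions of these families agree with those of \cite{BT}. The proof also gives the companion theorem.

\begin{theoremA}[{\cite[\S1.2]{BT}; see Section~\ref{sec:proofB} for the proof}]\label{thB}
Among the bundles of Theorem~\ref{thA}, the superstiff ones are those in \ref{b} and \ref{e}, and those in \ref{a} with $a=0$ or $b=c=0$. The other stiff ones are those in \ref{d} with $p\nmid(b+c)/2$.

Every equivariant map from a bundle of Theorem~\ref{thA} factors into square isomorphisms and the following maps and their inverses. All of them join bundles of Theorem~\ref{thA} and conjugate their neutral automorphism groups.
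\begin{enumerate}[label=\rm(L\arabic*)]
\item\label{L1} The elementary links $\cF_a^{b,c}\rat\cF_a^{b+1,c+a}$, for $a\geq2$ and $-a<c<ab$.
\item\label{L2} The elementary links $\cU_{a,\xi}^{b,c}\rat\cU_{a,\xi}^{b+1,c+a}$.
\item\label{L3} The elementary links between Schwarzenberger bundles centered at invariant sections over the invariant conic.
\item\label{L4} The contractions $\cU_{1,\xi}^{m,2r}\to\cV_\xi$, each of which is the blow-up of a fiber.
\end{enumerate}
\end{theoremA}

\subsection{Brief overview of the proof}
Section~\ref{sec:prelim} describes a bundle with a section as a torsor under a line bundle. Over $\F_a$, the class of this torsor is a polynomial $\xi(y)$ with coefficients in $\bigoplus_dH^1(\P^1,\O(d))$, and the automorphisms of $\F_a$ act by substitution.

The main point of Section~\ref{sec:Fa} is Proposition~\ref{prop:Levi}: if the stabilizer of $\xi$ maps onto $\SL_2$, then a translate of $\xi$ is $\SL_2$-invariant. To prove it, we subtract from $\xi$ a translate of its leading term that is fixed by the same group, and repeat.

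In Section~\ref{sec:P2}, an indecomposable bundle over $\P^2$ with no fixed point on the base is shown to be stable, so that its group embeds in $\PGL_3$. Over the open orbit it is then a homogeneous bundle. When the group preserves a conic, its extensions across the conic correspond to invariant lattices, which Proposition~\ref{prop:lattice} determines.

Section~\ref{sec:max} gives an enlargement of every bundle outside the list, and shows that equivariant maps inside the list preserve the groups.

\subsection{Comparison with earlier work}
Theorems~\ref{thA} and~\ref{thB}, and the families in them, are due to Blanc and Terpereau. Several steps below also come from their proof. These are the use of a torus, of the translation by $(z_0z_1)^{a/2}$ and of $p$-adic valuations to normalize an extension class \cite[\S3.6]{BT}, the two sections over $\F_0$ \cite[\S3.3]{BT}, and the orbit criterion and the enlargements of \cite[\S5]{BT}. The reduction to minimal surfaces and the links between decomposable bundles go back to \cite{BFT}.

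The simplification lies in what is no longer needed. We do not compute the $\SL_2$-homomorphisms between spaces of binary forms, classify subgroups of $\Aut(\F_a)$, remove jumping fibers, or lift group actions and involutions in charts. We do not introduce the auxiliary bundles $\cL^{s,b}$ or compute splitting types on lines. Nor do we determine the invariant curves of the threefolds or invoke a factorization theorem for birational maps. The further results of \cite{BT}, on characteristic $2$, on the bundles $\cL^{s,b}$ and on a question of Laurent, are not treated here.

Our tools are classical. Canonical extensions on ruled surfaces are studied in \cite{Bro83}, direct images from the double plane in \cite{Sch61}, and classes of lattices in \cite[Chapter~II]{Ser80}. For invariant rank two bundles on the complex plane, and the role of stability in their study, see \cite{Val00,MV}.

\section{Preliminaries}\label{sec:prelim}

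\subsection{Notation and standard facts}
Algebraic groups, their subgroups and $\Autz(X)$ carry their reduced structure. Every bundle is the variety $\P(E)$ of lines in a rank two vector bundle $E$. We write $X_V$ for the restriction of $X$ over $V\subseteq S$. When no other group is named, the words \emph{invariant}, \emph{orbit} and \emph{fixed point} refer to $\Autz(X)$. We use the following facts freely.

\begin{itemize}[leftmargin=6mm]
\item (Blanchard's lemma \cite[Proposition~4.2.1]{BSU13}) An action of a connected algebraic group descends along every proper morphism $u$ with $u_*\O=\O$.
\item A smooth projective rational surface other than $\P^2$ has a birational morphism to some $\F_a$. Among $\P^2$ and the $\F_a$, only $\F_1$ contains a $(-1)$-curve. For $a\geq1$, every morphism $\F_a\to\P^1$ factors through the ruling.
\item Vector bundles on $\P^1$ split, reflexive sheaves on a smooth surface are locally free, and the endomorphisms of a stable vector bundle are scalars.
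\item A proper connected subgroup of $\PGL_2$ fixes a point of $\P^1$. A nontrivial endomorphism of $\PGL_2$ is conjugate to some $F^e$ (the isogeny theorem). A simple $\SL_2$-module is a tensor product of Frobenius twists of symmetric powers $S^i(\k^2)$ with $i<p$ (Steinberg's theorem \cite[II.3.17]{Jan03}).
\item If a connected linear group acts on a normal variety, every line bundle has a linearizable positive power \cite[Theorem~5.2.1]{Bri18}.
\end{itemize}

In particular, $\Autz(X)$ acts on $S$. Since it acts trivially on $\Pic(X)$, it is a linear group, and each of its elements $g$ is induced by an isomorphism $g^*E\simeq E$.

\subsection{Equivariant maps and descent}
The first assertion below lets us check equivariance one element at a time; compare \cite[Theorem~2]{Kra}.

\begin{lemma}\label{lem:equiv}
Let $\varphi\colon X\rat X'$ be a square birational map above $\eta$. Set $G=\Autz(X)$ and assume that $\varphi G\varphi^{-1}\subseteq\Aut(X')$.
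\begin{enumerate}
\item The action of $G$ on $X'$ is algebraic. In particular, $\varphi$ is equivariant.
\item If $G$ has no fixed point on $S$, then $\eta$ is a morphism.
\item If $V\subseteq S$ is an open orbit, then $\eta|_V$ is an open immersion and $\varphi$ induces an isomorphism $X_V\simeq X'_{\eta(V)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The domain of the rational action $G\times X'\rat X'$ is stable under $(g,x)\mapsto(g_1gg_2^{-1},g_2x)$. It is therefore $G\times Y$, where $Y$ is a $G$-stable open set whose complement has codimension at least $2$. Some very ample line bundle of $X'$ is linearizable over $Y$, and it has the same sections over $Y$ as over $X'$. So the action comes from a linear action on the ambient projective space, which gives (1).

The base points of $\eta$ form a finite invariant set, which gives (2). The points of $S$ near which $\eta$ is an open immersion and over which $\varphi$ is an isomorphism form a nonempty invariant open set, which gives (3).
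\end{proof}

\begin{lemma}[{Descent; compare \cite[\S2.3]{BFT}}]\label{lem:descent}
Over a smooth surface, $\P^1$-bundles and their isomorphisms extend uniquely across finite sets. Hence, given a bundle $X\to S$ and a birational morphism $\eta\colon S\to S'$ to a smooth surface, there is a unique bundle $X'\to S'$ that agrees with $X$ where $\eta$ is an isomorphism. The \emph{descent map} $X\rat X'$ is equivariant.
\end{lemma}

\begin{proof}
To extend $\P(E)$, take the double dual of a coherent extension of $E$. An isomorphism is locally a morphism to the affine variety $\PGL_2$, so it extends by normality. By Blanchard's lemma, $\Autz(X)$ acts on $S'$. Each of its elements acts on $X'$ outside finitely many fibers, hence on $X'$.
\end{proof}

\subsection{Sections and extensions}
After twisting $E$, a rational section $\sigma$ of $X=\P(E)$ corresponds to an exact sequence
\begin{equation}\label{eq:ext}
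0\longrightarrow L\longrightarrow E\longrightarrow I_Z\longrightarrow0,
\end{equation}
where $L$ is a line bundle and $I_Z$ is the ideal of a finite subscheme $Z\subset S$.

Suppose that $Z=\varnothing$. The sequence then has a class $\xi\in H^1(S,L)$, and we write $X=X(L,\xi)$. The complement $X\setminus\sigma$ is the $L$-torsor of class $\xi$. Let $\Aut(L)$ and $\Aut(X,\sigma)$ be the groups of automorphisms of the line bundle $L$ and of the pair $(X,\sigma)$ that cover an element of $\Autz(S)$. Both are linear algebraic groups, and the first is an extension of $\Autz(S)$ by $\G_m$. An automorphism of $L$ is the linear part of an automorphism of the torsor exactly when it fixes $\xi$. On $\k$-points, we thus have an exact sequence
\begin{equation}\label{eq:aut}
0\longrightarrow H^0(S,L)\longrightarrow\Aut(X,\sigma)\longrightarrow\Aut(L)_\xi\longrightarrow1.
\end{equation}
So the elements of the identity component of $\Aut(L)_\xi$ lift to $\Autz(X)$. In particular, $\Autz(X)\to\Autz(S)$ is onto when $X$ is decomposable.

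\begin{lemma}\label{lem:ext}
Consider a sequence \eqref{eq:ext}.
\begin{enumerate}
\item If $\Hom(L,I_Z)=0$, then $\sigma$ and $Z$ are invariant.
\item Assume that $\sigma$ is invariant, and let $D$ be an invariant effective divisor whose support contains that of $Z$. For $\ell\geq0$ with $\O(-\ell D)\subseteq I_Z$, let $E_\ell\subseteq E$ be the preimage of $\O(-\ell D)$. Then $X\rat\P(E_\ell)$ is equivariant. If \eqref{eq:ext} splits over $S\setminus D$, then $E_\ell$ is decomposable for large $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in\Autz(X)$. In (1), the isomorphism $g^*E\simeq E$ sends $g^*L\simeq L$ into $L$. In (2), the induced map $g^*I_Z\to I_Z$ extends to an automorphism of $\O_S$, so it is a scalar and $g$ preserves $E_\ell$. A splitting over $S\setminus D$ extends to a map $\O(-\ell D)\to E$ for large $\ell$, and this map splits $E_\ell$.
\end{proof}

Recall that an inclusion $E'\subset E$ whose cokernel is a line bundle on a smooth curve $C$ induces an \emph{elementary link} $\P(E')\rat\P(E)$. This map blows up a section over $C$ and contracts the strict transform of $\P(E')_C$.

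\subsection{Hirzebruch surfaces and their cohomology}
Let $a\geq1$, let $\tau\colon\F_a\to\P^1$ be the ruling, and set $U=\F_a\setminus s_{-a}$. Then $U$ is the quotient of $\A^1\times(\A^2\setminus\{0\})$ by $\G_m$, with coordinates $(y,z_0,z_1)$ of degrees $(a,1,1)$, and $s_a=\{y=0\}$. Set $W=\k[z_0,z_1]_a$. The group $W\rtimes\GL_2$ maps onto $\Aut(\F_a)$, where $R\in W$ acts by the \emph{translation} $y\mapsto y+R$.

Consider the graded $\k[z_0,z_1]$-module
\[\cH=\bigoplus_dH^1(\P^1,\O(d))=\bigoplus_{i,j\geq1}\k\,z_0^{-i}z_1^{-j},\]
in which monomials with a nonnegative exponent are zero. It vanishes in degrees $\geq-1$, and the annihilator of $\theta_r=(z_0z_1)^{-r}$ is the ideal $(z_0^r,z_1^r)$.

For the line bundle $L_{b,n}=\O(bs_{-a}+nf)$, we have
\[H^0(U,L_{b,n})=\k[z_0,z_1,y]_n,\qquad H^1(U,L_{b,n})=\cH[y]_n.\]
If $b\geq0$, then $\tau_*L_{b,n}=\bigoplus_{j=0}^b\O(n-aj)\,y^j$ and $R^1\tau_*L_{b,n}=0$. Restriction to $U$ therefore gives
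\begin{equation}\label{eq:coh}
H^i(\F_a,L_{b,n})=\{\xi\in H^i(U,L_{b,n})\mid\deg_y\xi\leq b\}\qquad(i=0,1).
\end{equation}
The group $(W\rtimes\GL_2)\times\G_m$ maps onto $\Aut(L_{b,n})$. The factor $\G_m$ acts on cohomology by scalars, and $(R,g)$ acts by
\[\sum_j\xi_jy^j\longmapsto\sum_jg(\xi_j)(y+R)^j.\]

\section{\texorpdfstring{$\P^1$}{P1}-bundles over Hirzebruch surfaces}\label{sec:Fa}
We show that an indecomposable bundle over $\F_a$ is either an Umemura bundle or can be enlarged to a decomposable one. Until Section~\ref{sec:classFa}, we assume that $a\geq1$.

\subsection{The \texorpdfstring{$\P^1$}{P1}-bundles \texorpdfstring{$X_{b,n}(\xi)\to\F_a$}{X(b,n)}}
For $b\geq0$ and $\xi\in\cH[y]_n$ with $\deg_y\xi\leq b$, set
\[X_{b,n}(\xi)=X(L_{b,n},\xi),\qquad c=ab-n.\]
Thus $\cF_a^{b,c}=X_{b,n}(0)$. The restriction of $X_{b,n}(\xi)$ to $U$ does not depend on $b$. This gives \emph{tautological maps} $X_{b,n}(\xi)\rat X_{b',n}(\xi)$. For $b'=b+1$, the map is induced by pushing out along $L_{b,n}\subset L_{b+1,n}$, so it is an elementary link over $s_{-a}$.

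\begin{lemma}\label{lem:extend}
Let $X=X_{b,n}(\xi)$, with its section $\sigma$.
\begin{enumerate}
\item If $b>0$ or $n>0$, then $\sigma$ is invariant.
\item If $n<a(b+1)$, then every automorphism of $(X_U,\sigma)$ covering an element of $\Aut(\F_a)$ extends to $X$.
\end{enumerate}
In particular, a tautological map is equivariant if its source satisfies the hypothesis of \textup{(1)} and its target that of \textup{(2)}.
\end{lemma}

\begin{proof}
Assertion (1) is Lemma~\ref{lem:ext}(1). For (2), compare \eqref{eq:aut} with its analogue over $U$. The left-hand terms agree by \eqref{eq:coh}, since $n<a(b+1)$. The right-hand terms agree because $\O(U)=\k$ and restriction to $U$ is injective on $H^1$.
\end{proof}

\subsection{The Umemura \texorpdfstring{$\P^1$}{P1}-bundles}
Let $T\subset\SL_2$ be the diagonal torus. The homogeneous $T$-invariant elements of $\cH$ are the scalar multiples of the $\theta_r$.

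\begin{lemma}\label{lem:theta}
The class $\theta_r$ is $\SL_2$-invariant if and only if $r=p^s$ for some $s\geq0$.
\end{lemma}

\begin{proof}
If $\theta_r$ is $\SL_2$-invariant, then so is its annihilator. Hence $(z_0+z_1)^r\in(z_0^r,z_1^r)$, and $r$ is a power of $p$. Conversely, for such $r$ this ideal is $\SL_2$-stable. The subspace of $\cH_{-2r}$ that it kills is the line $\k\theta_r$, and $\SL_2$ has no nontrivial character.
\end{proof}

\begin{definition}\label{def:Ume}
An \emph{Umemura bundle} is a bundle $\cU_{a,\xi}^{b,c}=X_{b,n}(\xi)$, where $a,b\geq1$ and $\xi$ is nonzero and $\SL_2$-invariant. By Lemma~\ref{lem:theta}, this means that
\[\xi=\sum_{i\in I}\lambda_i\,\theta_{p^{s_i}}\,y^{b-i},\qquad\varnothing\neq I\subseteq\{0,\dots,b\},\quad ai+2p^{s_i}=c,\quad\lambda_i\in\k^*.\]
We write $\theta_ry^m$ for the leading monomial of $\xi$. Then $n=am-2r<a(b+1)$, and every other monomial $\theta_{r'}y^j$ of $\xi$ satisfies
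\begin{equation}\label{eq:deg}
a(m-j)=2(r-r'),\qquad pr'\mid r.
\end{equation}
\end{definition}

\begin{remark}\label{rk:Ume}
Write $y=y_1/y_0$. The torsor of class $\xi$ is glued from trivial torsors over $z_0\neq0$ and $z_1\neq0$ by adding $\sum\lambda_i(z_0z_1)^{-p^{s_i}}y_0^iy_1^{b-i}$ to the fiber coordinate $x$. Passing from $(z_0,z_1)=(1,z)$ to $(1/z,1)$ multiplies $x$ by $z^c$ and $y_0$ by $z^a$. The gluing is thus $x\mapsto z^cx+P$, with $P=\sum\lambda_iy_0^iy_1^{b-i}z^{ai+p^{s_i}}$. This is the definition of $\cU_{a,\omega}^{b,c}$ in \cite[\S3.5]{BT}, for $\omega=[\lambda_i]$.
\end{remark}

Let $j\geq1$ and $q=p^{\nu_p(j)}$. We have
\begin{equation}\label{eq:binom}
(y+R)^j=(y^q+R^q)^{j/q}=y^j+\tfrac jq\,R^qy^{j-q}+\cdots,
\end{equation}
where $j/q\neq0$ in $\k$ and the omitted terms are divisible by $R^q$. So the translations that fix $\theta_ry^j$ form the subspace
\begin{equation}\label{eq:W}
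W_{r,j}=\{R\in W\mid R^q\theta_r=0\}=\bigl\langle z_0^iz_1^{a-i}\ \big|\ q\max(i,a-i)\geq r\bigr\rangle.
\end{equation}
Set also $W_{r,0}=W$. By \eqref{eq:W}, \emph{the subspaces $W_{r,j}$ are totally ordered by inclusion}.

\begin{proposition}\label{prop:Levi}
Let $\xi\in\cH[y]_n$ be nonzero. If its stabilizer in $W\rtimes\SL_2$ maps onto $\SL_2$, then some translate of $\xi$ is $\SL_2$-invariant.
\end{proposition}

\begin{proof}
Call a class \emph{elementary} if it has the form $\lambda\theta_r(y+R)^j$, with $\lambda\in\k^*$, $R\in W$ and $r$ a power of $p$. The group $W\rtimes\SL_2$ permutes the elementary classes.

\smallskip\noindent
\emph{Claim. Let $\Sigma\subseteq W\rtimes\SL_2$ be a closed subgroup that maps onto $\SL_2$. Every $\Sigma$-invariant class $\zeta=\sum\zeta_jy^j\in\cH[y]_n$ is a sum of $\Sigma$-invariant elementary classes.}
\smallskip

We argue by induction on $m=\deg_y\zeta$. The leading coefficient is $\SL_2$-invariant, so we may assume that $\zeta_m=\theta_r$ with $r$ a power of $p$. This settles the case $m=0$. Let $m>0$ and $q=p^{\nu_p(m)}$. We are free to move $\zeta$ by an element of $W\rtimes\SL_2$, conjugating $\Sigma$ accordingly.

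We first arrange that $\zeta_{m-q}=0$. The group $\Sigma$ contains a maximal torus of $W\rtimes\SL_2$, which we may take to be $T$. Then $\zeta_{m-q}$ is $T$-invariant of degree $aq-2r$. Suppose that it is nonzero. Then $a$ is even, because $q$ is odd, and $\zeta_{m-q}$ spans the same line as $R_0^q\theta_r$, where $R_0=(z_0z_1)^{a/2}$. The translation by $\mu R_0$ commutes with $T$, so it keeps the coefficient of $y^{m-q}$ on this line. By \eqref{eq:binom}, the new coefficient is a polynomial of degree exactly $q$ in $\mu$. We take for $\mu$ one of its roots.

We now show that $R^q\theta_r=0$ for every $(R,g)\in\Sigma$. If $\zeta_j=0$ for $m-q<j<m$, this follows from \eqref{eq:binom} by comparing the coefficients of $y^{m-q}$. Otherwise, let $j$ be the largest index in this range with $\zeta_j\neq0$. As $(y+R)^m$ has no term in $y^j$, the coefficient $\zeta_j$ is $\SL_2$-invariant. It is thus a multiple of $\theta_{r'}$, where $r'$ is a power of $p$ satisfying \eqref{eq:deg}. Since $0<m-j<q$, we get
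\[\nu_p(aq)>\nu_p(a(m-j))=\nu_p(r'),\qquad aq>a(m-j)>2r-pr'.\]
Both $aq$ and $2r$ are therefore multiples of $pr'$, and $aq\geq2r$. So $R^q\theta_r$ has nonnegative degree, and it vanishes.

Hence $\theta_ry^m$ is $\Sigma$-invariant. The induction hypothesis applies to $\zeta-\theta_ry^m$, and the claim follows.

\smallskip
Now let $\Sigma$ be the stabilizer of $\xi$, and write $\xi=\sum\epsilon_i$ as in the claim. The stabilizer $\Sigma_i$ of $\epsilon_i$ is conjugate by a translation to $W_i\rtimes\SL_2$, where $W_i$ is one of the $W_{r,j}$. Since $\Sigma\subseteq\Sigma_i$ maps onto $\SL_2$, we have $\Sigma_i=W_i\Sigma$. The groups $\Sigma_i$ are thus totally ordered. The smallest one fixes every $\epsilon_i$, hence $\xi$, and it contains a conjugate of $\SL_2$ by a translation.
\end{proof}

\begin{lemma}\label{lem:orbits}
Let $X=\cU_{a,\xi}^{b,c}$ be an Umemura bundle with $m>0$, and set $q=p^{\nu_p(m)}$. If $aq\geq r$, the orbits on $\F_a$ are $U$ and $s_{-a}$. If $aq<r$, the curve $s_a$ is invariant.
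\end{lemma}

\begin{proof}
Suppose that $aq\geq r$. For a monomial $\theta_{r'}y^j$ of $\xi$ with $0<j<m$, equation \eqref{eq:deg} gives $ap^{\nu_p(m-j)}\geq r'$. As $\nu_p(j)\geq\min(\nu_p(m),\nu_p(m-j))$, we get $ap^{\nu_p(j)}\geq r'$. By \eqref{eq:W}, the translations in $\k z_0^a$ fix every monomial of $\xi$. Together with $\SL_2$, they generate a connected group that is transitive on $U$ and on $s_{-a}$. We conclude by \eqref{eq:aut}.

Suppose that $aq<r$. By \eqref{eq:deg}, every monomial $\theta_{r'}y^j$ of $\xi$ with $j<m$ has $a(m-j)>r$, so $j<m-q$. If $(R,g,\lambda)\in(W\rtimes\GL_2)\times\G_m$ fixes $\xi$, the coefficient of $y^{m-q}$ gives $R^q\theta_r=0$. Then $R=0$ by \eqref{eq:W}, so $s_a$ is preserved.
\end{proof}

\subsection{Classification over Hirzebruch surfaces}\label{sec:classFa}

\begin{theorem}\label{th:Fa}
Let $a\geq0$ and let $X\to\F_a$ be indecomposable. Either $X$ has an enlargement to a decomposable bundle over $\F_a$, or $a\geq1$ and $X$ is square-isomorphic to an Umemura bundle.
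\end{theorem}

\begin{proof}
Assume that there is no such enlargement. Note that an equivariant map over $\F_a$ to a decomposable bundle is an enlargement as soon as $G=\Autz(X)$ preserves a curve that $\Autz(\F_a)$ moves. Write $X=\P(E)$, where $E$ restricts to $\O(b)\oplus\O$, with $b\geq0$, on the generic fiber of a ruling $\tau$.

If $b=0$, the subsheaf $E'=\tau^*\tau_*E$ of $E$ is a sum of two line bundles, and $X\rat\P(E')$ is equivariant. As $E'\neq E$, the support of $E/E'$ is a nonempty invariant union of fibers. This contradicts our assumption, so $b>0$.

The summand $\O(b)$ defines a sequence \eqref{eq:ext}, in which $\sigma$ and $Z$ are invariant by Lemma~\ref{lem:ext}(1). Suppose that some fiber of $\tau$ is invariant, and let $D$ be its union with the fibers meeting $Z$. Since $R^1\tau_*L=0$ and $\P^1\setminus\tau(D)$ is affine, we have $H^1(\F_a\setminus D,L)=0$. Lemma~\ref{lem:ext}(2) then contradicts our assumption. Hence $G$ maps onto $\Aut(\P^1)$. It follows that $Z=\varnothing$ and $X=X(L,\xi)$, with $\xi\neq0$.

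Suppose that $a=0$. As $H^1(L)\neq0$, the degree of $L$ on the fibers of the second ruling is negative. The argument above, applied to that ruling, therefore gives an invariant section $\sigma'\neq\sigma$. Since $X$ is indecomposable, $\sigma$ and $\sigma'$ meet over a nonempty invariant curve $D$. The sequence \eqref{eq:ext} splits outside $D$, and Lemma~\ref{lem:ext}(2) again gives a contradiction.

So $a\geq1$, and the stabilizer of $\xi$ in $(W\rtimes\GL_2)\times\G_m$ maps onto $\PGL_2$. Its derived subgroup lies in $W\rtimes\SL_2$ and maps onto $\SL_2$. We conclude by Proposition~\ref{prop:Levi}.
\end{proof}

\section{\texorpdfstring{$\P^1$}{P1}-bundles over the projective plane}\label{sec:P2}
We first describe the families \ref{d}, \ref{e} and \ref{f}. We then treat the bundles whose group has no fixed point on $\P^2$.

\subsection{The \texorpdfstring{$\P^1$}{P1}-bundles \texorpdfstring{$\cV_\xi$ and $\cL^s$}{V and L}}
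For $a=1$, contracting $s_{-1}$ identifies $U$ with $\P^2\setminus\{o\}$, where $o=\{z_0=z_1=0\}$.

\begin{definition}\label{def:V}
We denote by $\cV_\xi\to\P^2$ the bundle obtained from $\cU_{1,\xi}^{b,c}$ by descent. It does not depend on $b$. Taking $b=m$, it is the bundle $\cV_\omega^{m,2r}$ of \cite{BT}.
\end{definition}

\begin{lemma}\label{lem:Ls}
If $r=p^s$ and $\xi=\theta_ry^r$, then $\cV_\xi\simeq\cL^s$.
\end{lemma}

\begin{proof}
The section $\partial/\partial y$ of $T_{\P^2}(-1)$ gives an exact sequence
\[0\to\O(-1)\to T_{\P^2}(-2)\to I_o\to0.\]
Its class over $U$ lies in $\cH[y]_{-1}$, and is nonzero because $T_{\P^2}$ is indecomposable. The pullback along $z_i\colon\O(-1)\to I_o$ is an extension of line bundles on $\P^2$, so it splits. The class is thus killed by $z_0$ and $z_1$, and is a multiple of $\theta_1y$. Pulling back by $F^s$ turns the cocycle $y/(z_0z_1)$ into its $r$-th power.
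\end{proof}

\subsection{The Schwarzenberger \texorpdfstring{$\P^1$}{P1}-bundles}
Let $\kappa\colon\P^1\times\P^1\to\P^2$ be the quotient by the exchange of factors. It maps the diagonal $\Delta$ onto a smooth conic $\Gamma$. The group $\PGL_2=\Aut(\P^2,\Gamma)$ has the two orbits $\Gamma$ and $V=\P^2\setminus\Gamma$. Since $\kappa$ is \'etale over $V$, we have $V\simeq\PGL_2/N$, where $N=\G_m\rtimes\langle w\rangle$ is the normalizer of a maximal torus.

Suppose that this action is lifted to a bundle $X\to\P^2$. Then $X_V=\PGL_2\times^N\P^1$ for an action of $N$ on $\P^1$. In a suitable coordinate, $t\in\G_m$ acts by $x\mapsto t^Mx$ with $M\geq0$. We call $M$ the \emph{weight} of $X$.

\begin{lemma}\label{lem:weight}\leavevmode
\begin{enumerate}
\item There is a $\PGL_2$-invariant rational section if and only if $M=0$.
\item Between two bundles of the same weight $M\geq1$, there are exactly two $\PGL_2$-equivariant isomorphisms over $V$.
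\item The bundle $\P(\kappa_*\O(M,0))$ has weight $M$, and $\cL^e$ has weight $2p^e$. The bundle $\P^1\times\P^2$, with $\PGL_2$ acting on $\P^1$ through $F^e$, has weight $p^e$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M=0$, then $N$ acts on $\P^1$ through a cyclic group and has a fixed point. If $M\geq1$, then $w$ inverts the torus, so it acts by $x\mapsto1/x$ after rescaling $x$. This action of $N$ has no fixed point, and its centralizer is $\{x\mapsto\pm x\}$. This proves (1) and (2).

At $\kappa(0,\infty)$, the fiber of $\kappa_*\O(M,0)$ is $\O(M)_0\oplus\O(M)_\infty$, on which the two characters of the torus have ratio $t^M$. On the tangent plane at this point, the characters are $t$ and $t^{-1}$. Finally, $F^e$ multiplies weights by $p^e$.
\end{proof}

Fix $M\geq1$. We now find all bundles of weight $M$. In this subsection, $y$ and $z$ are affine coordinates on the two factors of $\P^1\times\P^1$, and a bar denotes their exchange. Set
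\[K=\k(\P^2)\subset K'=\k(y,z),\qquad\delta=y-z.\]
Let $A\subset K$ and $A'\subset K'$ be the local rings of $\Gamma$ and $\Delta$. They have uniformizers $\delta^2$ and $\delta$, and $A'=A\oplus A\delta$. The rational sections of $\kappa_*\O(M,0)$ form the $K$-vector space $K'$. Up to a constant, a homography $g(x)=(\alpha x+\beta)/(\gamma x+\varepsilon)$ acts on it by
\[u\longmapsto u^g=(\gamma y+\varepsilon)^M\,u(gy,gz).\]
Since $\delta(gy,gz)\in K^*\delta$, multiplication by $\delta$ commutes with the action on $\P(K')$. It is therefore the nontrivial automorphism given by Lemma~\ref{lem:weight}(2).

For an $A$-lattice $\Lambda\subset K'$, let $\cE_\Lambda$ be the sheaf of rational sections of $\kappa_*\O(M,0)$ that are regular on $V$ and lie in $\Lambda$ at the generic point of $\Gamma$. It is reflexive, hence a vector bundle. By Lemma~\ref{lem:descent}, every bundle over $\P^2$ identified with $\P(\kappa_*\O(M,0))$ over $V$ equals $\P(\cE_\Lambda)$, for a lattice $\Lambda$ that is unique up to $K^*$. The action of $\PGL_2$ extends to this bundle if and only if it fixes the class of $\Lambda$.

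For an odd integer $h$, set
\[A_h=A\oplus A\delta^h.\]
These lattices have distinct classes, because $A_h\cap K=A$. Multiplication by $\delta$ exchanges the classes of $A_h$ and $A_{-h}$.

\begin{proposition}\label{prop:lattice}
The classes of lattices fixed by $\PGL_2$ are those of the $A_h$ with $h$ odd and $|h|\leq p^{\nu_p(M)}$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be a lattice. After multiplying by a power of $\delta$, we may assume that $\Lambda\subseteq A'$ and that $\Lambda$ contains a unit $u$ of $A'$. Then $A\subset u^{-1}\Lambda\subseteq A'$, so $\Lambda=uA_h$ for some odd $h\geq1$. For such $h$,
\[A_h=\{v\in A'\mid v\equiv\bar v\bmod\delta^h\}\]
is a ring, stable under $(y,z)\mapsto(gy,gz)$. Hence $\Lambda^g=u^gA_h$. As $u^g$ is a unit of $A'$, the element $g$ fixes the class of $\Lambda$ if and only if $u^g/u\in A_h$. Setting $\phi=u/\bar u$, this condition reads
\begin{equation}\label{eq:cong}
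\Bigl(\frac{\gamma y+\varepsilon}{\gamma z+\varepsilon}\Bigr)^{M}\phi(gy,gz)\equiv\phi(y,z)\pmod{\delta^h}.
\end{equation}
Write $\phi\equiv1+\sum_{0<i<h}\phi_i(z)\delta^i$, with $\phi_i\in\k(z)$. For $g(x)=\alpha x+\beta$, condition \eqref{eq:cong} says that $\alpha^i\phi_i(\alpha z+\beta)=\phi_i(z)$. This holds for all $\alpha,\beta$ exactly when all $\phi_i$ vanish, that is, when $\Lambda=A_h$. Condition \eqref{eq:cong} for $g(x)=1/x$ then says that $\delta^h$ divides $y^M-z^M$, that is, $h\leq p^{\nu_p(M)}$. These homographies generate $\PGL_2$.
\end{proof}

\begin{definition}\label{def:Sch}
For $h$ odd with $|h|\leq p^{\nu_p(M)}$, set $\cS_{M,h}=\P(\cE_{A_h})$. If $0<h<M$, this is the \emph{Schwarzenberger bundle} $\cS^{b,c}$, where $b=M-h$ and $c=M+h$.
\end{definition}

Thus every bundle of weight $M$ is some $\cS_{M,h}$, and $\cS_{M,h}\simeq\cS_{M,-h}$. The identity over $V$ gives \emph{tautological maps} $\cS_{M,h}\rat\cS_{M,h'}$. For $h'=h-2$, the inclusion $A_h\subset A_{h'}$ has colength one, so the map is an elementary link over $\Gamma$.

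\begin{remark}\label{rk:Sch}
The conditions on $(b,c)$ are those of \cite[\S4.3]{BT}, with $l=h-1$. There, $\cS^{b,c}$ is defined as the quotient of an explicit bundle $\cT^{b,c}\to\P^1\times\P^1$ by the unique involution above the exchange of factors. So we must check that $\kappa^*\cS_{M,h}\simeq\cT^{b,c}$.

The sheaf $\kappa^*\cE_{A_h}$ consists of the pairs $(u,v)\in\O(M,0)\oplus\O(0,M)$ with $u\equiv v\bmod\delta^h$. On the charts $(y,z)$ and $(y^{-1},z^{-1})$, it has the coordinates
\[(x_0,x_1)=\Bigl(v,\ \frac{v-u}{(y-z)^h}\Bigr),\qquad(x_0',x_1')=\Bigl(\frac v{z^M},\ \frac{uy^{-M}-vz^{-M}}{(y^{-1}-z^{-1})^h}\Bigr).\]
They are related by $[x_0':x_1']=[y^bx_0:z^cx_1+z^hQx_0]$, where
\[Q=\frac{y^M-z^M}{(y-z)^h}=\sum_{i=0}^b\binom{l+i}{l}y^{b-i}z^i,\]
as one sees by expanding $(1-t)^{-h}$. This is the gluing that defines $\cT^{b,c}$ in \cite[\S3.4]{BT}, and the two charts miss only two points.
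\end{remark}

\subsection{Classification over the projective plane}

\begin{lemma}[{compare \cite[Lemma~4.3.3]{BFT}}]\label{lem:PGL3}
Let $H\subsetneq\PGL_3$ be a connected subgroup with no fixed point on $\P^2$. Either $H$ is conjugate to $\Aut(\P^2,\Gamma)$, or $H$ preserves a line and contains all translations of the complementary affine plane.
\end{lemma}

\begin{proof}
Suppose that $H$ preserves a line. It acts on this line as $\PGL_2$, so its group of linear parts contains $\SL_2$. If $H$ contains one nontrivial translation, it therefore contains all of them. If it contains none, its element with linear part $-1$ is central. The unique fixed point of this element in $\A^2$ is then fixed by $H$, which is excluded.

Otherwise $H$ lifts to a connected subgroup of $\SL_3$ that is irreducible on $\k^3$, hence semisimple. Its rank is $1$, because the root system $A_2$ has no proper subsystem of rank $2$. By Steinberg's theorem, $\k^3$ is a Frobenius twist of the $\SL_2$-module $S^2(\k^2)$. So $H$ is the group of a smooth conic.
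\end{proof}

\begin{theorem}\label{th:P2}
Let $X\to\P^2$ be indecomposable, and assume that $G=\Autz(X)$ has no fixed point on $\P^2$. Then $G\to\PGL_3$ is a closed immersion, and one of the following holds.
\begin{enumerate}
\item $G=\PGL_3$, and $X$ is equivariantly isomorphic to some $\cL^s$.
\item $G\simeq\PGL_2$, and $X$ is square-isomorphic to some $\cS_{M,h}$ with $h>0$.
\item $G$ preserves a line, and $X$ has an enlargement to $\P^1\times\P^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Line bundles on $\P^2$ have no $H^1$, so $Z\neq\varnothing$ in every sequence \eqref{eq:ext}. If $\sigma$ were invariant, the points of $Z$ would be fixed. Hence $X$ has no invariant rational section. By Lemma~\ref{lem:ext}(1), we then have $\deg L<0$ in every sequence \eqref{eq:ext}. This says that $E$ is stable, so its endomorphisms are scalars. The kernel of $G\to\PGL_3$ thus has a single $\k$-point, and the kernel of the differential lies in
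\[H^0(X,T_{X/\P^2})=H^0(\P^2,\mathcal{E}nd(E)/\O)=0.\]
So $G$ is a subgroup of $\PGL_3$, and we apply Lemma~\ref{lem:PGL3}.

If $G=\PGL_3$, then $X=G\times^P\P^1$, where $P=\G_a^2\rtimes\GL_2$ is the stabilizer of a point. As there is no invariant section, $P\to\Aut(\P^1)$ is onto. It kills the radical of $P$ and induces an endomorphism of $\PGL_2$, conjugate to some $F^s$. This is the homomorphism that defines $\cL^s$.

If $G=\Aut(\P^2,\Gamma)$, then (2) follows from Lemma~\ref{lem:weight} and Proposition~\ref{prop:lattice}.

In the remaining case $G=\G_a^2\rtimes G_0$, where $G_0$ is the stabilizer of the origin of $\A^2$. The translations identify $X_{\A^2}$ with $\P^1\times\A^2$, and $G$ acts on the first factor through $G_0$. This action extends to $\P^1\times\P^2$, whose automorphism group preserves no line. We obtain (3).
\end{proof}

\section{Maximality and non-maximality results}\label{sec:max}
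Call a bundle \emph{listed} if it is square-isomorphic to one in \ref{a}--\ref{f}. In terms of $n=ab-c$, the condition $-a<c<ab$ in \ref{a} reads $0<n<a(b+1)$. The conditions in \ref{c} read
\[m>0,\qquad ap^{\nu_p(m)}\geq r,\qquad(a,m)\neq(1,r).\]
By \eqref{eq:aut} and Lemma~\ref{lem:orbits}, the group of a listed bundle over $\F_a$ has no fixed point on the base, and $U$ is an orbit if $a\geq1$.

\subsection{The bundles outside the list}

\begin{proposition}\label{prop:enlarge}
Every bundle that is not listed has an enlargement to a listed bundle.
\end{proposition}

\begin{proof}
Let $X\to S$ be a bundle that is not listed. We go through seven cases, each of which uses only the earlier ones. In Cases 1--5 the base is $\F_a$ with $a\geq1$.

\smallskip\noindent\emph{Case 1: $X$ is decomposable and $a=1$.}
The descent map to $\P^2$ has some $\cP_d$ as its target. It is an enlargement, since $\Autz(\cP_d)$ moves the point $o$.

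\smallskip\noindent\emph{Case 2: $X=X_{b,n}(0)$, with $a\geq2$ and $n\geq a(b+1)$.}
The tautological map to the listed bundle $X_{n,n}(0)$ is equivariant by Lemma~\ref{lem:extend}. It is an enlargement, since $H^0(L_{b,n})\subsetneq H^0(L_{n,n})$.

\smallskip\noindent\emph{Case 3: $X=X_{b,n}(\xi)$, with $b\geq1$, $n\leq0$ and $\xi$ independent of $y$.}
The tautological map to $X_{0,n}(\xi)$ is equivariant by Lemma~\ref{lem:extend}. Its target is $\P(\tau^*E_0)$, where $E_0$ is an extension of $\O$ by $\O(n)$ on $\P^1$. The connected group $\Aut(E_0)$ preserves no section of $\P(E_0)$ of nonnegative self-intersection. So it moves $\sigma$, which has self-intersection $-n$, and the map is an enlargement. As $E_0$ splits, the target is $X_{0,e}(0)$ for some $e\geq0$. It is listed or falls under Case 1 or 2.

We have now treated all decomposable bundles, and the Umemura bundles with $m=0$.

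\smallskip\noindent\emph{Case 4: $X$ is an Umemura bundle with $m>0$ and $ap^{\nu_p(m)}<r$.}
The curve $s_a=\{y=0\}$ is invariant by Lemma~\ref{lem:orbits}. Lemma~\ref{lem:ext}(2), with $D=s_a$, gives an equivariant map
\[X_{b,n}(\xi)\rat X_{b+\ell,n+a\ell}(y^\ell\xi).\]
Choose $\ell$ such that $m+\ell$ is a power of $p$ and is at least $2r$. The target then belongs to \ref{c}. Its group moves $s_a$, so the map is an enlargement.

\smallskip\noindent\emph{Case 5: $X$ is an Umemura bundle with $a=1$ and $m=r$.}
By \eqref{eq:deg}, a second monomial of $\xi$ would have $m-j>r$, that is, $j<0$. So $\xi$ is a multiple of $\theta_ry^r$. By Lemma~\ref{lem:Ls}, the descent map has target $\cL^s$. It is an enlargement, since $\PGL_3$ acts on $\cL^s$.

With Theorem~\ref{th:Fa}, this settles all bundles over Hirzebruch surfaces.

\smallskip\noindent\emph{Case 6: $S=\P^2$.}
If there is a fixed point, blow it up and let $\hat X\to\F_1$ be the pullback of $X$. The map $X\rat\hat X$ is equivariant. If $\hat X$ were listed, it would belong to \ref{c}, and $X$ to \ref{f}. So $\hat X$ has an enlargement to a listed bundle, and so does $X$.

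If there is no fixed point, Theorem~\ref{th:P2} leaves only the bundles $\cS_{M,h}$ with group $\PGL_2$ and $M=p^e$ or $M=2p^e$. Lemma~\ref{lem:weight} then gives an enlargement to $\P^1\times\P^2$ or to $\cL^e$, respectively.

\smallskip\noindent\emph{Case 7: $S$ is any other surface.}
Choose a birational morphism $S\to\F_a$, and let $X\rat X'$ be the descent map. If $X'$ is not listed, we apply the earlier cases to it. If $X'$ is listed, the descent map is an enlargement, because $\Autz(X)$ fixes the blown-up points of $\F_a$.
\end{proof}

\subsection{The superstiff cases}
In this subsection and the next two, $\varphi\colon X\rat X'$ is an equivariant map between \emph{listed} bundles, above $\eta\colon S\rat S'$.

\begin{lemma}\label{lem:superstiff}
If $X$ belongs to \ref{b} or \ref{e}, or to \ref{a} with $a=0$ or $b=c=0$, then $\varphi$ is a square isomorphism.
\end{lemma}

\begin{proof}
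If $S$ is a single orbit, this is Lemma~\ref{lem:equiv}(3). Otherwise $X=\P^1\times\F_a$ with $a\geq2$, and $\eta$ is an isomorphism by Lemma~\ref{lem:equiv}(2). Since $X$ has no invariant rational section, Lemma~\ref{lem:extend}(1) shows that $X'$ is trivial too. Then $\varphi$ is given by a morphism $U\to\PGL_2$, which is constant because $\O(U)=\k$.
\end{proof}

\subsection{The case of bundles with an invariant section}

\begin{lemma}\label{lem:taut}
Let $X=X_{b,n}(\xi)$ belong to \ref{c}, or to \ref{a} with $a\geq2$ and $n>0$. Assume that $\eta$ is an isomorphism. Up to square isomorphisms, $\varphi$ is then a tautological map $X_{b,n}(\xi)\rat X_{b',n}(\xi)$, and it conjugates the neutral automorphism groups.
\end{lemma}

\begin{proof}
We identify the bases by $\eta$. By Lemma~\ref{lem:equiv}(3), $\varphi$ is an isomorphism over $U$.

Suppose that $X'$ is trivial. Then $\varphi(\sigma)$ is the graph of a rational map $\F_a\rat\P^1$. This map is a morphism, as there is no fixed point, so it factors through $\tau$. Thus $(X_U,\sigma)$ is the pullback of $\F_0\to\P^1$ with one of its sections. This forces $n\leq0$ and $\xi$ to be independent of $y$, contrary to the hypothesis.

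Hence $X'=X_{b',n'}(\xi')$ with $n'<a(b'+1)$, and its section $\sigma'$ is $\Autz(X')$-invariant. Suppose that $\varphi^{-1}(\sigma')\neq\sigma$. These two invariant sections are then disjoint over the orbit $U$, so $\xi=0$ and $n>0$. But then $H^0(L_{b,n})\neq0$, and this group moves every section other than $\sigma$, a contradiction.

So $\varphi$ identifies the two torsors over $U$. It follows that $n'=n$ and $\xi'\in\k^*\xi$, and we may take $\xi'=\xi$. Then $\varphi$ differs from the tautological map by an automorphism of $(X_U,\sigma)$. By Lemma~\ref{lem:extend}, this automorphism extends to $X$, and both the tautological map and its inverse are equivariant.
\end{proof}

\begin{lemma}\label{lem:V}
Let $X=X_{b,n}(\xi)$ belong to \ref{c}, with $a=1$. The descent map $X\rat\cV_\xi$ conjugates the neutral automorphism groups. If $\eta$ is not an isomorphism, then $\varphi$ is this map, up to a square isomorphism.
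\end{lemma}

\begin{proof}
On $\cV_\xi$, the section $\sigma$ gives a sequence \eqref{eq:ext} with $L=\O(n)$ and $Z$ supported at $o$. We have $Z\neq\varnothing$ because $\xi\neq0$, and $n=m-2r\geq0$. By Lemma~\ref{lem:ext}(1), $\Autz(\cV_\xi)$ fixes $o$ and preserves $\sigma$. It therefore acts on $X$, by Lemma~\ref{lem:extend}(2). The opposite inclusion is Lemma~\ref{lem:descent}.

If $\eta$ is not an isomorphism, it is the contraction of $s_{-1}$, and $\varphi$ is an isomorphism over $U$ (Lemma~\ref{lem:equiv}). The last assertion follows from the uniqueness in Lemma~\ref{lem:descent}.
\end{proof}

\subsection{The case of Schwarzenberger \texorpdfstring{$\P^1$}{P1}-bundles}

\begin{lemma}\label{lem:Sch}
Let $X=\cS_{M,h}$ belong to \ref{d}. Up to a square isomorphism, $\varphi$ is a tautological map $\cS_{M,h}\rat\cS_{M,h'}$. Moreover, $\Autz(\cS_{M,h'})=\PGL_2$ for every $h'$.
\end{lemma}

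\begin{proof}
Let $Y=\cS_{M,h'}$. It has no invariant rational section, by Lemma~\ref{lem:weight}(1). If it were decomposable, it would be $\P^1\times\P^2$ by Lemma~\ref{lem:ext}(1). The group $\PGL_2$ would act on $\P^1$ through some $F^e$, giving $M=p^e$. So Theorem~\ref{th:P2} applies to $Y$. Its first case gives $M=2p^s$, and its third is impossible because $\PGL_2$ preserves no line. Hence $\Autz(Y)=\PGL_2$.

By Lemma~\ref{lem:equiv}, $\eta$ is an isomorphism and $\varphi$ is an isomorphism over $V$. The first assertion now follows from Proposition~\ref{prop:lattice}.
\end{proof}

\subsection{Proof of Theorem~\ref{thA}}\label{sec:proofA}
No equivariant map between listed bundles is an enlargement. If the source belongs to \ref{a}--\ref{e}, this follows from Lemmas~\ref{lem:superstiff}, \ref{lem:taut}, \ref{lem:V} and~\ref{lem:Sch}; note that $\eta$ is an isomorphism when $S=\F_a$ with $a\geq2$, by Lemma~\ref{lem:equiv}(2). If the source belongs to \ref{f}, we precompose with the descent map of Lemma~\ref{lem:V}.

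Suppose that a listed bundle has an enlargement $X\rat X'$. By Proposition~\ref{prop:enlarge}, $X'$ has an equivariant map to a listed bundle. The composition is an enlargement between listed bundles, which is impossible. So listed bundles have relatively maximal groups. Proposition~\ref{prop:enlarge} shows that no other bundle does, and that every bundle maps equivariantly to a listed one.\qed

\subsection{Proof of Theorem~\ref{thB}}\label{sec:proofB}
The target of an equivariant map from a listed bundle again has a relatively maximal group. It is therefore listed, and the four lemmas above apply to every such map.

We first check that \ref{L4} is a morphism. By Lemmas~\ref{lem:V} and~\ref{lem:taut}, the pullback of $\cV_\xi$ to $\F_1$ is $X_{b,n}(\xi)$ for some $b\geq m$, and it is trivial over $s_{-1}$. If $b>m$, then $\xi$ comes from $H^1(L_{b,n}(-s_{-1}))$, so the extension splits over $s_{-1}$. This is impossible, as $L_{b,n}$ has degree $n-b<0$ on that curve. Hence $b=m$, and \ref{L4} is the blow-up of the fiber over $o$.

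Tautological maps between listed bundles are compositions of the links \ref{L1}--\ref{L3} and their inverses, and the intermediate bundles are listed. The descent map of Lemma~\ref{lem:V} is a tautological map followed by \ref{L4}. This proves the factorization.

The bundles of Lemma~\ref{lem:superstiff} are superstiff. The other bundles in \ref{a}, and those in \ref{c}, are not stiff: the links \ref{L1} and \ref{L2} change $b$, which is determined by the restriction to a fiber of the unique ruling. The bundles in \ref{f} are not stiff, since \ref{L4} changes the base.

Finally, let $X=\cS_{M,h}$ belong to \ref{d}. The tautological map to $\cS_{M,-h}$ is not an isomorphism, so $X$ is not superstiff. If $p\nmid M$, the only possible targets are $\cS_{M,1}\simeq\cS_{M,-1}$, so $X$ is stiff. If $p\mid M$, both $\cS_{M,1}$ and $\cS_{M,3}$ are targets. A square isomorphism between them would preserve $\Gamma$. After composing with an element of $\PGL_2$, it would cover the identity, and would then commute with $\PGL_2$. By Lemma~\ref{lem:weight}(2), it would be the identity or multiplication by $\delta$ over $V$. Neither sends the class of $A_1$ to that of $A_3$, so $X$ is not stiff.\qed

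\end{document}
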